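\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Invariant random compacts in dimension zero]{Invariant random compacts for $\times p,\times q$ in dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q\ge2$ be multiplicatively independent, and let $Y$ be a random compact subset of the circle whose law is invariant under multiplication by $p$ and by $q$. Schmieding showed that if $Y$ has positive Hausdorff dimension, then it is the whole circle. We prove that it is enough for $Y$ to have two points at distance about $2^{-k}$ for a set of $k$ of positive upper density, where an error factor $2^{(\log k)^{\theta}}$ with $\theta<3/2$ is allowed. Many countable sets of box dimension zero have this property. It is also enough that multiplication by $p$ or by $q$ fail to be injective on $Y$.
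\end{abstract}
\maketitle

\section{Introduction}
Write $\T=\R/\Z$, with its usual metric $d$, and let $T_m(x)=mx \bmod 1$. Throughout, $p,q\ge2$ are multiplicatively independent integers, which means that $\log q/\log p$ is irrational. A theorem of Furstenberg~\cite{Furstenberg} says that $\T$ is the only infinite compact set which both $T_p$ and $T_q$ map into itself.

Kra and Schmieding~\cite{KSirc} proposed a random version of this statement. Let $\CK(\T)$ be the space of nonempty compact subsets of $\T$ with the Hausdorff metric. An \emph{invariant random compact} (IRC) for $T_p,T_q$ is a Borel probability measure on $\CK(\T)$ preserved by $Y\mapsto T_pY$ and by $Y\mapsto T_qY$. They asked the following.

\medskip
\textbf{Question:} Is $\delta_{\T}$ the only IRC for $T_p,T_q$ which gives full measure to the infinite sets?
\medskip

For much larger semigroups, such as $\{m^r:m\ge1\}$, the answer is yes, by Kra and Schmieding~\cite{KSrigid} and by Fish and Sanadhya~\cite{FS}; the latter paper raises the question for $T_p,T_q$ again. For two generators, the best result we know of is due to Schmieding~\cite[Theorem 1.1]{Schmieding}: an IRC for which almost every set has positive Hausdorff dimension equals $\delta_\T$. His proof uses the dimension to produce positive entropy, and then applies a measure rigidity theorem of Hochman and Shmerkin.

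We replace positive dimension by a condition which asks only for one pair of points at sufficiently many scales. With logarithms in base two, for $\theta>0$ and $Y\in\CK(\T)$ let
\[
S_\theta(Y)=\bigl\{k\in\Z,\ k\ge2:\ 2^{-k}\le d(x,y)\le 2^{-k+(\log k)^\theta}\text{ for some }x,y\in Y\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $p,q\ge2$ be multiplicatively independent and let $\mu$ be an IRC for $T_p,T_q$. Then for $\mu$-a.e.\ $Y$, either $Y=\T$ or both of the following hold.
\begin{enumerate}
\item[(i)] $S_\theta(Y)$ has density zero for every $\theta<3/2$.
\item[(ii)] $T_p$ and $T_q$ are injective on $Y$.
\end{enumerate}
In particular, if $\theta<3/2$ and $S_\theta(Y)$ has positive upper density for $\mu$-a.e.\ $Y$, then $\mu=\delta_\T$.
\end{theorem}

If $Y$ has positive upper box dimension, then $S_\theta(Y)$ has positive upper density (Section~\ref{sec:scales}), so Theorem~\ref{thm:main} contains Schmieding's theorem. It also applies far below positive dimension. The set $S_1(Y)$ is cofinite for every infinite $T_p$-invariant set, whatever its entropy. It is cofinite as well for $\{0\}\cup\{1/m!:m\ge2\}$, a countable set which can be covered by $o(\log(1/\delta))$ arcs of length $\delta$.

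For dilations of a single set we obtain the following.

\begin{corollary}\label{cor:dilations}
Let $Y\in\CK(\T)$, and suppose $S_\theta(Y)$ has density one for some $\theta<3/2$. Then for every $\varepsilon>0$,
\[
\lim_{N\to\infty}\frac1{N^2}\bigl|\{0\le a,b<N: T_p^aT_q^bY\text{ is $\varepsilon$-dense in }\T\}\bigr|=1 .
\]
\end{corollary}

This was proved in~\cite[Corollary 1.2]{Schmieding} for Ahlfors-regular sets of positive dimension. Corollary~\ref{cor:dilations} covers all uniformly perfect sets, and also the examples above. Some condition on $Y$ is needed, at least for $p=2$, $q=6$, by~\cite[Theorem 1.5]{BP}. In Corollary~\ref{cor:pinv} we remove the positive entropy hypothesis from the other corollary of~\cite{Schmieding}, which concerns $T_p$-invariant sets.

We do not answer the Question in full. Proposition~\ref{prop:obstacle} points to a difficulty in the remaining case: a positive answer would give a uniform nontrivial bound for exponential sums over the group generated by $p$ and $q$ modulo $N$.

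Here is the idea of the proof, which uses no entropy theory or measure rigidity. We show that if (i) or (ii) fails then $Y-Y=\T$, and that $Y-Y=\T$ forces $Y=\T$. A difference of size $2^{-k}$ can be magnified to a real number $s\ge1$, and then multiplied by numbers $u=p^aq^b$ whose exponents have either sign and size up to a constant times $k$. By estimates of Baker and Vinogradov, the points $us$ equidistribute modulo one as long as $\log s\le(\log k)^\theta$. A single equidistributed difference does not make $Y-Y$ dense, since it might avoid an arc exactly when $Y-Y$ does. The main step is a Wiener--Wintner type theorem (Proposition~\ref{prop:WW}) which shows that the points $us$ are asymptotically independent of any given stationary process. Once $Y-Y=\T$, the set $Y$ has large clusters of points at a positive proportion of scales, and a second moment estimate finishes the proof.

Several ideas here come from earlier work. Magnifying small elements of a difference set goes back to~\cite{Furstenberg}, and Baker's theorem was used to quantify this in~\cite{BLMV}. Hochman~\cite{Hochman} recently developed Furstenberg's argument in another direction, obtaining dense $T_q$-orbits from $T_p$-invariant measures of zero entropy. The second moment estimate is the usual one in the study of dense dilations~\cite{AP,BP,KSrigid,FS}. The proof of Proposition~\ref{prop:WW} is modelled on proofs of the return times theorem~\cite{BFKO,Rudolph}, and the use of $\ell$-adic isometries for (ii) is in the spirit of Host~\cite{Host}.

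\section{Notation and background}
We write $\log$ for the logarithm in base two, $\ln$ for the natural logarithm, $e(x)=\exp(2\pi ix)$, and $\E_{u\in\Phi}$ for the average over a finite set $\Phi$. For a prime $\ell$, $\ord_\ell$ is the $\ell$-adic valuation. Put
\[
n=pq,\qquad G=\{p^aq^b:a,b\in\Z\}\cong\Z^2,\qquad G^+=\{p^aq^b:a,b\ge0\}.
\]
The letter $I$ always denotes a nonempty open arc of $\T$. Since $S_\theta(Y)$ increases with $\theta$, it suffices to treat one $\theta\in(1,3/2)$ at a time. We fix such a $\theta$, and a number $\beta$ with
\[
1<\theta<\beta<3/2 .
\]

\subsection{Scales and dimension}\label{sec:scales}
Let $m_k$ be the least number of compact subsets of $Y$ of diameter less than $2^{-k}$ which cover $Y$. Always $m_k\le4m_{k-1}$. If $k\ge2$ is not in $S_\theta(Y)$, then $Y$ has no distance in $[2^{-k},2^{-k+1}]$, so $m_k=m_{k-1}$. Hence $m_k\le m_14^{|S_\theta(Y)\cap[2,k]|}$, and if $S_\theta(Y)$ has density zero then $Y$ has box dimension zero.

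\subsection{The natural extension}
Let
\[
\Omega=\bigl\{(Y_u)_{u\in G}\in\CK(\T)^G: Y_{vu}=T_vY_u\text{ for all }u\in G,\ v\in G^+\bigr\}.
\]
This is a compact metrizable space, on which $G$ acts by $v(Y_u)_u=(Y_{uv})_u$. For $\omega=(Y_u)_u$ put $Y(\omega)=Y_1$ and $D(\omega)=Y_1-Y_1$. For $v\in G^+$ we have $Y(v\omega)=T_vY(\omega)$ and $D(v\omega)=T_vD(\omega)$.

Every IRC $\mu$ is the law of $Y(\omega)$ under a $G$-invariant probability measure on $\Omega$. Indeed, sampling $Y_w$ from $\mu$ defines a distribution for the coordinates in $wG^+$, and by invariance of $\mu$ these distributions are consistent as $w$ varies.

\subsection{A thin F{\o}lner sequence}
For $j\ge1$ let
\[
L_j=\bigl\lceil 2^{j^{1/\beta}}\bigr\rceil,\qquad \Phi_j=\{u=p^aq^b\in G: 0\le b<L_j,\ 1\le u<p^j\}.
\]
Each $b$ contributes exactly $j$ elements, so $|\Phi_j|=jL_j$. The same count gives $|\Phi_j^{-1}\Phi_j|\le4|\Phi_j|$ and, for $v=p^aq^b\in G$,
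\begin{equation}\label{eq:folner}
\frac{|v\Phi_j\,\triangle\,\Phi_j|}{|\Phi_j|}\le\frac{2|b|}{L_j}+\frac{2(|\log v|+1)}{j}.
\end{equation}
So $(\Phi_j)$ is an increasing tempered F{\o}lner sequence, and the pointwise ergodic theorem~\cite{Lindenstrauss} applies: if $\PP$ is an ergodic $G$-invariant probability measure on $\Omega$ and $f$ is bounded and Borel, then $\E_{u\in\Phi_j}f(u\omega)\to\int f\,d\PP$ for a.e.\ $\omega$. Note also that $p^t\Phi_j\subset G^+$ for all integers $t\ge qL_j$.

\subsection{Two estimates from number theory}
We rely on the following theorems.

\begin{theorem}[Baker~{\cite[Theorem 3.1]{Baker}}]\label{thm:baker}
There is $C_0=C_0(p,q)$ such that $|a\ln p+b\ln q|\ge\max(2,|a|,|b|)^{-C_0}$ for all $(a,b)\in\Z^2\setminus\{(0,0)\}$.
\end{theorem}

\begin{theorem}[Vinogradov; see~{\cite[Theorem 8.25]{IK}}, {\cite[Lemma 4.1]{MRSTT}}]\label{thm:vino}
Let $N\ge2$, $F\ge N^4$ and $\alpha\ge1$ satisfy $(\ln\alpha)(\ln F)^2<10^{-3}(\ln N)^3$. Let $f\colon[N,2N]\to\R$ be smooth, with
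\[
\alpha^{-r^3}F\le\frac{x^r}{r!}|f^{(r)}(x)|\le\alpha^{r^3}F\qquad\text{for all }r\ge1,\ x\in[N,2N].
\]
Then, with an absolute implied constant,
\[
\sum_{N<m\le2N}e(f(m))=O\Bigl(\alpha N\exp\bigl(-2^{-18}(\ln N)^3/(\ln F)^2\bigr)\Bigr).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
We prove the following invertible, ergodic version of the theorem.

\begin{theorem}\label{thm:ergodic}
Let $\PP$ be an ergodic $G$-invariant probability measure on $\Omega$.
\begin{enumerate}
\item[(a)] If $S_\theta(Y(\omega))$ has positive upper density with positive probability, then $D(\omega)=\T$ almost surely.
\item[(b)] If with positive probability $T_p$ or $T_q$ is not injective on $Y(\omega)$, then $D(\omega)=\T$ almost surely.
\item[(c)] If $D(\omega)=\T$ almost surely, then $Y(\omega)=\T$ almost surely.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:main}, lift $\mu$ to $\Omega$. The set of $Y$ satisfying the conclusion of Theorem~\ref{thm:main} for our fixed $\theta$ is Borel. By Theorem~\ref{thm:ergodic} it contains $Y(\omega)$ almost surely for every ergodic component of the lift, so it has full $\mu$-measure. Now let $\theta$ increase to $3/2$ along a sequence.

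For the rest of the section we fix $\PP$ as in Theorem~\ref{thm:ergodic}.

\subsection{Equidistribution along $\Phi_j$}

\begin{lemma}\label{lem:equi}
For every $K\ge1$,
\[
\lim_{j\to\infty}\ \sup_{1/K\le|s|\le K2^j}\bigl|\E_{u\in\Phi_j}e(su)\bigr|=0 .
\]
\end{lemma}
\begin{proof}
We may assume $s>0$ and that $j$ is large. Put $C=2C_0$ and $H=\lfloor L_j^{1/(2C+2)}\rfloor$. By Dirichlet's theorem there is $v=p^aq^b>1$ with $|b|\le H$ and $\ln v\le(\ln p)/H$. Then $|a|\le qH+1\le H^2$, so Theorem~\ref{thm:baker} gives $\ln v\ge H^{-C}$. Thus $N=1/\ln v$ lies in $[H/\ln p,H^C]$, and $\ln N\asymp j^{1/\beta}$.

For an integer $m\in(N,2N]$ we have $1<\ln v^m\le2$, and the exponent of $q$ in $v^m$ has absolute value at most $2NH\le2L_j^{1/2}$. By~\eqref{eq:folner}, uniformly in $s$,
\[
\E_{u\in\Phi_j}e(su)=\E_{u\in\Phi_j}\E_{N<m\le2N}\,e(suv^m)+o(1).
\]
Since $\beta>1$, the proportion of $u\in\Phi_j$ with $u<KN^4$ tends to zero. For every other $u$, the number $F=su$ lies in $[N^4,K(2p)^j]$. The phase in the inner average is $f(m)$, where $f(x)=F\exp(x/N)$. For $x\in[N,2N]$,
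\[
\frac{x^r}{r!}f^{(r)}(x)=F\,\frac{(x/N)^r\exp(x/N)}{r!}\in\Bigl[\frac F{r!},\,15F\Bigr].
\]
Moreover $(\ln N)^3/(\ln F)^2\gg j^{3/\beta-2}$, which tends to infinity because $\beta<3/2$. So Theorem~\ref{thm:vino} applies with $\alpha=15$, and the inner average tends to zero uniformly in these $u$ and $s$.
\end{proof}

\begin{lemma}\label{lem:moment}
For each arc $I$ there is a constant $C_I$ such that the following holds for all $R,K\ge1$ and all $j\ge j_0(I,R,K)$. If $s_1,\dots,s_R\in\R$ satisfy $1/K\le|s_i-s_{i'}|\le2^j$ for $i\ne i'$, then the proportion of $u\in\Phi_j$ for which some translate of $\{us_1,\dots,us_R\}\bmod1$ misses $I$ is at most $C_IR^{-1/2}$.
\end{lemma}
\begin{proof}
Choose a real trigonometric polynomial $\psi(x)=\sum_{0<|m|\le M}c_me(mx)$ with $\psi\ge1$ outside $I$. If $x+us_i\notin I$ for all $i$, then
\[
1\le\E_{i\le R}\,\psi(x+us_i)\le\sum_m|c_m|\,\bigl|\E_{i\le R}\,e(mus_i)\bigr|.
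\]
Expanding the square and using Lemma~\ref{lem:equi}, we get $\E_{u\in\Phi_j}|\E_{i\le R}\,e(mus_i)|^2\le2/R$ for $0<|m|\le M$ and large $j$. By Cauchy--Schwarz we may take $C_I=\sqrt2\sum_m|c_m|$.
\end{proof}

\subsection{A Wiener--Wintner type theorem}
For a bounded function $f$ on a space with a $G$-action, put
\[
M_jf(\omega)=\sup_{1\le|s|\le2^j}\bigl|\E_{u\in\Phi_j}f(u\omega)e(su)\bigr|,\qquad Mf=\limsup_{j\to\infty}M_jf .
\]
The supremum can be taken over rational $s$, so these functions are Borel if $f$ is.

\begin{proposition}\label{prop:WW}
For every bounded Borel $f\colon\Omega\to\mathbb{C}$ we have $Mf=0$ $\PP$-almost everywhere.
\end{proposition}

We first prove this for one function on one particular system. Let $X$ be the compact dual of the discrete additive group $\Z[1/n]$, with Haar measure $m_X$ and characters $\chi_r$, $r\in\Z[1/n]$. The group $G$ acts on $X$ by $\chi_r(uz)=\chi_{ur}(z)$. Define $\iota\colon\R\to X$ by $\chi_r(\iota(s))=e(rs)$, so that $u\iota(s)=\iota(us)$.

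\begin{lemma}\label{lem:haar}
We have $M\overline{\chi_1}=0$ $m_X$-almost everywhere.
\end{lemma}
\begin{proof}
Fix a prime $\ell$ dividing $p$, and let $\gamma=\log q/\log p$. Split $\Phi_j$ into the rows $\Phi_j\cap[p^i,p^{i+1})$, $0\le i<j$. Each row has one element $u=p^aq^b$ for each $0\le b<L_j$, and this element satisfies
\[
\ord_\ell u=i\ord_\ell p+b(\ord_\ell q-\gamma\ord_\ell p)+O(1).
\]
The coefficient of $b$ is nonzero, since $\gamma$ is irrational. So $\ord_\ell$ is at most $C$-to-one on each row, where $C$ depends only on $p$ and $q$. Hence $\Phi_j$ can be partitioned into at most $Cj$ sets $E$, each of size at most $L_j$, on each of which $\ord_\ell$ is injective.

List such a set $E$ in order of decreasing valuation. No element $u$ is an integer combination of its predecessors. Therefore $\chi_u$ is orthogonal to every polynomial in the preceding characters and their conjugates, and $(\chi_u)_{u\in E}$ is a martingale difference sequence. Azuma's inequality, applied to real and imaginary parts, gives for $s\in\R$ and $0<\varepsilon<1$
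\[
m_X\Bigl\{z:\Bigl|\sum_{u\in E}\overline{\chi_u(z)}e(su)\Bigr|>\varepsilon L_j\Bigr\}\le4\exp(-\varepsilon^2L_j/4).
\]
The function $s\mapsto\E_{u\in\Phi_j}\overline{\chi_u(z)}e(su)$ is $2\pi p^j$-Lipschitz. A union bound over the sets $E$ and over an $\varepsilon p^{-j}$-net of $[-2^j,2^j]$ yields
\[
m_X\{M_j\overline{\chi_1}>(C+2\pi)\varepsilon\}=O\bigl(\varepsilon^{-1}j(2p)^j\exp(-\varepsilon^2L_j/4)\bigr).
\]
This is summable, since $L_j$ grows faster than any power of $j$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:WW}]
For each $J\ge1$ choose Borel functions $j=j_J(\omega)\ge J$, $s=s_J(\omega)\in\Q$ and $c=c_J(\omega)\in\mathbb{C}$, with $1\le|s|\le2^j$ and $|c|=1$, such that $c\,\E_{u\in\Phi_j}f(u\omega)e(su)$ is real and at least $Mf(\omega)-1/J$. Define a probability measure and a complex measure on $\Omega\times X$ by
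\[
\lambda_J=\int\E_{u\in\Phi_j}\delta_{(u\omega,\iota(us))}\,d\PP(\omega),\qquad
\Lambda_J=\int c\,\E_{u\in\Phi_j}\delta_{(u\omega,\iota(us))}\,d\PP(\omega).
\]
Pass to a subsequence along which they converge weak* to $\lambda$ and $\Lambda$. Both limits are $G$-invariant by~\eqref{eq:folner}. Also $|\Lambda|\le\lambda$, so $d\Lambda=\rho\,d\lambda$ with $|\rho|\le1$. By Lemma~\ref{lem:equi}, $\int\chi_r\,d\lambda=0$ for all $r\ne0$, so the marginal of $\lambda$ on $X$ is $m_X$.

Let $h$ be a bounded Borel function on $\Omega$. The pointwise ergodic theorem and bounded convergence give $\int h\,d\lambda_J\to\int h\,d\PP$. In particular, the marginal of $\lambda$ on $\Omega$ is $\PP$. Applying this convergence to $|h-h'|$, where $h'$ is continuous and close to $h$ in $L^1(\PP)$, we see that
\[
\int h(\omega)\chi_1(z)\,d\Lambda_J\longrightarrow\int h(\omega)\chi_1(z)\,d\Lambda .
\]
Disintegrate $\lambda=\int\delta_\omega\times\lambda_\omega\,d\PP(\omega)$ and put $g(\omega)=\int\rho(\omega,z)\chi_1(z)\,d\lambda_\omega(z)$. The limit above is then $\int hg\,d\PP$, while its $J$th term has modulus at most $\int\sup_{j\ge J}M_jh\,d\PP$. Together with the choice of $j,s,c$, this gives
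\begin{equation}\label{eq:duality}
\Bigl|\int hg\,d\PP\Bigr|\le\int Mh\,d\PP\qquad\text{and}\qquad\int Mf\,d\PP\le\Bigl|\int fg\,d\PP\Bigr| .
\end{equation}

It remains to show that $g=0$. For $u\in G$, invariance of $\Lambda$ and $\PP$ gives
\[
\int h(\omega)\chi_u(z)\,d\Lambda=\int h(u^{-1}\omega)\chi_1(z)\,d\Lambda=\int h(\omega)g(u\omega)\,d\PP
\]
for every $h$. So for a.e.\ $\omega$ we have $g(u\omega)=\int\rho(\omega,z)\chi_1(uz)\,d\lambda_\omega(z)$ for all $u\in G$. Consequently
\[
M\overline g(\omega)\le\int\sup_{j\ge J}M_j\overline{\chi_1}\,d\lambda_\omega\qquad\text{for every }J.
\]
The $\PP$-integral of the right side is $\int\sup_{j\ge J}M_j\overline{\chi_1}\,dm_X$, which tends to zero by Lemma~\ref{lem:haar}. Hence $M\overline g=0$ almost everywhere. The first inequality in~\eqref{eq:duality}, with $h=\overline g$, shows that $g=0$ almost everywhere. The second then shows that $Mf=0$ almost everywhere.
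\end{proof}

\subsection{Proof of Theorem~\ref{thm:ergodic}}
For an integer $t\ge0$, call $(s_1,\dots,s_R)\in\R^R$ \emph{$t$-visible at $\omega$} if $Y(p^{-t}\omega)$ contains a translate of $\{p^{-t}s_1,\dots,p^{-t}s_R\}\bmod1$. This is a closed condition on the tuple and $\omega$ jointly, and it implies $t'$-visibility for $0\le t'\le t$. If the tuple is $qL_j$-visible at $\omega$, then applying $T_{p^tu}$ with $t=qL_j$ shows that
\begin{equation}\label{eq:visible}
Y(u\omega)\text{ contains a translate of }\{us_1,\dots,us_R\}\bmod1\quad\text{for all }u\in\Phi_j .
\end{equation}
To prove that a random compact set is almost surely $\T$, it suffices to show that it misses each fixed arc $I$ with probability zero. Given $I$, let $\varphi_I\ge0$ be a continuous function on $\T$ which vanishes outside $I$ and has integral one.

\begin{proof}[Proof of (a)]
Consider the closed sets
\[
B_j=\{\omega:(0,s)\text{ is $qL_j$-visible at $\omega$ for some }s\in[1,2^{j/2}]\},
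\]
and put $B_J^*=\bigcup_{j\ge J}B_j$ and $B=\bigcap_JB_J^*$. We first show that $\PP(B)>0$.

Let $k\in S_\theta(Y(\omega))$ be large, and let $x,y\in Y(\omega)$ be as in the definition of $S_\theta$. Put $t=\lceil k/\log p\rceil$ and $s=p^td(x,y)$. Then $1\le s\le p2^{(\log k)^\theta}$, and $(0,s)$ is $t$-visible at $p^t\omega$. Let $j$ be the largest integer with $qL_j\le t$. As $k\to\infty$ we have $j\sim(\log k)^\beta$. Since $\beta>\theta$, for large $k$ we get $s\le2^{j/2}$, and so $p^t\omega\in B_j$.

The map $k\mapsto t$ is at most $p$-to-one, and $t\le k$. So for every $J$, the upper density of $S_\theta(Y(\omega))$ is at most
\[
p\,\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\one_{B_J^*}(p^t\omega).
\]
By Birkhoff's theorem, the integral of this expression is $p\,\PP(B_J^*)$. The hypothesis of (a) therefore bounds $\PP(B_J^*)$ below uniformly in $J$, and $\PP(B)>0$.

Now let $A=\{\omega:D(\omega)\cap I=\emptyset\}$. Choose $\omega\in B$ at which both the ergodic theorem and Proposition~\ref{prop:WW} hold for $\one_A$. By~\eqref{eq:visible}, for infinitely many $j$ there is $s_j\in[1,2^{j/2}]$ such that $us_j\bmod1$ lies in $D(u\omega)$ for all $u\in\Phi_j$. For these $j$,
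\begin{equation}\label{eq:zero}
\E_{u\in\Phi_j}\one_A(u\omega)\varphi_I(us_j)=0 .
\end{equation}
On the other hand, $\E_{u\in\Phi_j}\one_A(u\omega)e(mus_j)$ tends to $\PP(A)$ for $m=0$. It tends to zero for each integer $m\ne0$, because $1\le|ms_j|\le2^j$ for large $j$. Approximating $\varphi_I$ uniformly by trigonometric polynomials, we find that the left side of~\eqref{eq:zero} tends to $\PP(A)$. Thus $\PP(A)=0$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\A=\prod_{\ell\mid n}\Q_\ell$, the product being over primes. The quotient of $\A$ by $\prod_{\ell\mid n}\Z_\ell$ is naturally $\Z[1/n]/\Z\subset\T$. Write $\pi\colon\A\to\T$ for the resulting homomorphism, and define
\[
Z(\omega)=\{z\in\A:\pi(uz)\in D(u\omega)\text{ for all }u\in G\}.
\]
Then $0\in Z(\omega)$, and $Z(v\omega)=vZ(\omega)$ for $v\in G$. The relation $z\in Z(\omega)$ is closed, so $Z$ is a Borel map into the space of closed subsets of $\A$ with the Fell topology.

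Suppose $T_p$ or $T_q$ is not injective on $Y(\omega)$. Then $D(\omega)$ contains some $d_0\ne0$ with $nd_0=0$, and we can choose successively $d_k\in D(n^{-k}\omega)$ with $nd_k=d_{k-1}$. The sets $\{z:\pi(n^{-k}z)=d_k\}$ are nonempty, compact and decreasing. Since $G=\bigcup_kn^{-k}G^+$, a point of their intersection is a nonzero element of $Z(\omega)$.

We can therefore choose a set $\CP$ of primes dividing $n$ which is minimal with the following property: writing $\A'=\prod_{\ell\in\CP}\Q_\ell\subset\A$, the set $Z'(\omega)=Z(\omega)\cap\A'$ differs from $\{0\}$ with positive probability. By ergodicity, $Z'\ne\{0\}$ almost surely. By minimality, almost surely $Z'\setminus\{0\}\subset\prod_{\ell\in\CP}\Q_\ell^\times$.

Let $\ell_0\in\CP$ maximize $\ord_\ell q/\ord_\ell p\in[0,\infty]$, and put
\[
w=p^{\ord_{\ell_0}q}\,q^{-\ord_{\ell_0}p}\in G\setminus\{1\}.
\]
Then $\ord_\ell w\ge0$ for all $\ell\in\CP$, with equality for $\ell_0$. We claim that equality holds for all $\ell\in\CP$. Some compact set $K\subset\prod_{\ell\in\CP}\Q_\ell^\times$ meets $Z'$ with probability $c>0$. Each $w^iK$ meets $Z'$ with the same probability, so with probability at least $c$ the set $Z'$ meets $w^iK$ for infinitely many $i\ge0$. In that case, by compactness, $Z'$ contains a point whose $\ell_0$-coordinate is nonzero and whose $\ell$-coordinate vanishes whenever $\ord_\ell w>0$. The claim follows.

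Let $U$ be the closure of $\{w^i:i\in\Z\}$ in $\prod_{\ell\in\CP}\Z_\ell^\times$. Some positive power of $w$ lies in $\prod_{\ell\in\CP}(1+\ell^2\Z_\ell)\cong\prod_{\ell\in\CP}\Z_\ell$, and none of its coordinates is the identity. As $\Z$ is dense in $\prod_{\ell\in\CP}\Z_\ell$, the group $U$ is open. So its Haar measure $m_U$ is the normalized restriction of additive Haar measure on $\A'$. The group $U$ acts continuously on the space of closed subsets of $\A'$, and the law of $Z'$ is invariant under $w$. Hence this law is invariant under $U$, and by Fubini's theorem
\[
\PP\bigl(\pi(Z')\cap I=\emptyset\bigr)=\int m_U(V_\omega)\,d\PP(\omega),\quad\text{where }V_\omega=\{\tau\in U:\pi(\tau Z'(\omega))\cap I=\emptyset\}.
\]

The random variable $\sup_{z\in Z'}|z_{\ell_0}|_{\ell_0}$ is almost surely positive, and its law is invariant under multiplication by $|n|_{\ell_0}<1$. It is therefore almost surely infinite. So for a.e.\ $\omega$ there are $z_i\in Z'(\omega)$ tending to infinity. The pairing $(\tau,z)\mapsto e(\pi(\tau z))$ identifies $\A'$ with its dual, so the Riemann--Lebesgue lemma gives $\int_{V_\omega}e(m\pi(\tau z_i))\,dm_U(\tau)\to0$ for each integer $m\ne0$. It follows that
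\[
0=\int_{V_\omega}\varphi_I(\pi(\tau z_i))\,dm_U(\tau)\longrightarrow m_U(V_\omega).
\]
Thus $\pi(Z'(\omega))$ almost surely meets $I$. Since $\pi(Z'(\omega))\subset D(\omega)$, this proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
Fix $R\ge2$, and choose an integer $W$ with $p^{W/4}\ge2R$. Let $\Sigma$ be the compact set of tuples in $[0,1]^R$ whose coordinates are pairwise at least $p^{-W}$ apart. The sets
\[
E_t=\{\omega:\text{some element of $\Sigma$ is $t$-visible at }\omega\}
\]
are closed and decreasing in $t$. We claim that $\PP(\bigcap_tE_t)\ge1/4$.

By a \emph{$k$-cell} we mean an interval $[ap^{-k},(a+1)p^{-k})\subset\T$ with $a\in\Z$. Suppose $D(\omega)=\T$, and let $N_k$ be the number of $k$-cells meeting $Y(\omega)$. The difference of two $k$-cells has measure at most $2p^{-k}$, so $N_k^2\ge p^k/2$. Call $i\ge0$ \emph{rich} if some $iW$-cell contains at least $2R$ of the $(i+1)W$-cells meeting $Y(\omega)$. If exactly $r$ of the indices $0\le i<m$ are rich, then
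\[
p^{mW/2}/\sqrt2\le N_{mW}\le(2R)^mp^{Wr}\le p^{W(m/4+r)},
\]
so $r\ge m/4-1$. When $i$ is rich, choosing a point of $Y(\omega)$ in every second one of the $2R$ cells shows that $p^{iW}\omega\in E_{iW}$. Integrating over $\omega$ gives $\sum_{i<m}\PP(E_{iW})\ge m/4-1$ for all $m$, which proves the claim.

Let $A=\{\omega:Y(\omega)\cap I=\emptyset\}$, and choose $\omega\in\bigcap_tE_t$ at which the ergodic theorem holds for $\one_A$. By compactness, a single tuple $(s_1,\dots,s_R)\in\Sigma$ is $t$-visible at $\omega$ for every $t$. By~\eqref{eq:visible}, if $u\in\Phi_j$ and $u\omega\in A$, then a translate of $\{us_1,\dots,us_R\}\bmod1$ misses $I$. Lemma~\ref{lem:moment} now gives
\[
\PP(A)=\lim_{j\to\infty}\E_{u\in\Phi_j}\one_A(u\omega)\le C_IR^{-1/2}.
\]
Since $R$ was arbitrary, $\PP(A)=0$.
\end{proof}

\section{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:dilations}]
Let $Q_N=\{p^aq^b:0\le a,b<N\}$. Fix an arc $I$ and put $\mathcal B=\{w\in G^+:T_w(Y-Y)\cap I=\emptyset\}$. We first show that $|\mathcal B\cap Q_N|=o(N^2)$.

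Fix $R\ge2$. Let $j$ be the largest integer with $L_j\le\sqrt N$, and let $h=\lceil(\log(N\log n))^\theta\rceil+2$. Since $j\asymp(\log N)^\beta$, we have $(R+1)h\le j$ for large $N$. Call $w=p^aq^b\in Q_N$ \emph{good} if $a\ge qL_j$ and
\[
k_i=\lfloor\log w\rfloor-ih\in S_\theta(Y)\qquad\text{for }1\le i\le R.
\]
On $Q_N$, the map $w\mapsto\lfloor\log w\rfloor$ is at most $N$-to-one and takes values in $[0,N\log n]$. As $S_\theta(Y)$ has density one, all but $o(N^2)$ elements of $Q_N$ are good.

For good $w$, choose distances $d_i\in[2^{-k_i},2^{-k_i+h-2}]$ between points of $Y$, and put $s_i=wd_i$. Then $s_i\in[2^{ih},2^{(i+1)h-1}]$, so $1\le|s_i-s_{i'}|\le2^j$ for $i\ne i'$. For $u\in\Phi_j$ we have $wu\in G^+$, and $T_{wu}(Y-Y)$ contains each $us_i\bmod1$. Hence Lemma~\ref{lem:moment} gives $\E_{u\in\Phi_j}\one_{\mathcal B}(wu)\le C_IR^{-1/2}$ for large $N$. The elements of $\Phi_j$ have exponents $O(\sqrt N)$, so
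\[
\E_{w\in Q_N}\one_{\mathcal B}(w)=\E_{w\in Q_N}\E_{u\in\Phi_j}\one_{\mathcal B}(wu)+o(1)\le C_IR^{-1/2}+o(1).
\]
Since $R$ is arbitrary, $|\mathcal B\cap Q_N|=o(N^2)$.

Any weak* limit point $\mu$ of the measures $\E_{w\in Q_N}\delta_{T_wY}$ is an IRC. By what we have just shown and continuity of $Z\mapsto Z-Z$, we have $Z-Z=\T$ for $\mu$-a.e.\ $Z$. For such $Z$ the set $S_\theta(Z)$ contains every $k\ge2$, so $\mu=\delta_\T$ by Theorem~\ref{thm:main}. Thus the measures converge to $\delta_\T$, as required.
\end{proof}

The next statement appears in~\cite[Corollary 4.1]{Schmieding} for sets of positive entropy and $M=0$. Applied to a set which is also $T_q$-invariant, it gives Furstenberg's theorem.

\begin{corollary}\label{cor:pinv}
Let $Y\subset\T$ be infinite and compact, with $T_pY\subset Y$. Then for every $\varepsilon>0$, uniformly in $M\ge0$,
\[
\lim_{N\to\infty}\frac1N\bigl|\{M\le i<M+N:T_q^iY\text{ is $\varepsilon$-dense in }\T\}\bigr|=1 .
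\]
\end{corollary}
\begin{proof}
Let $\mathcal F$ be the family of $Z\in\CK(\T)$ such that $T_pZ=Z$ and $Z$ has a distance in $[r/p,r]$ for every $0<r\le1/2$. This family is closed and is mapped into itself by $T_q$. For $Z\in\mathcal F$, the set $S_1(Z)$ is cofinite.

Since $Y$ has arbitrarily small positive distances, for every $0<r\le1/2$ there are arbitrarily large $k$ for which $T_p^kY$ has a distance in $[r/p,r]$. By compactness, the set $Y'=\bigcap_kT_p^kY\subset Y$ belongs to $\mathcal F$. Every weak* limit of measures $\frac1N\sum_{i=M}^{M+N-1}\delta_{T_q^iY'}$ with $N\to\infty$ is therefore an IRC supported on $\mathcal F$. By Theorem~\ref{thm:main} it equals $\delta_\T$, and the corollary follows.
\end{proof}

We end with a consequence that a complete answer to the Question would have.

\begin{proposition}\label{prop:obstacle}
Suppose the Question has a positive answer for $p,q$. Then there is $c>0$ such that $\int\cos(2\pi x)\,d\nu\le1-c$ for every $T_p,T_q$-invariant probability measure $\nu$ on $\T$ with $\nu(\{0\})=0$.
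\end{proposition}
\begin{proof}
If not, there are such measures $\nu_k$ with $\int(1-\cos2\pi x)\,d\nu_k\le2^{-k}$. Let $x_k$ be independent random points with laws $\nu_k$. Almost surely all $x_k$ are nonzero and $x_k\to0$. So $\{0\}\cup\{x_k:k\ge1\}$ is a countably infinite compact set, and its law is an IRC other than $\delta_\T$.
\end{proof}

In particular, the average of $\cos(2\pi au/N)$ over the subgroup of $(\Z/N\Z)^\times$ generated by $p$ and $q$ would be at most $1-c$, for all $N$ coprime to $pq$ and all $a\not\equiv0\pmod N$. We do not know a proof of this bound.

\end{document}
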